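\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Red}{\mathrm{Red}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\pagestyle{plain}
\title{An elementary classification of Levi-spherical Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Hodges and Yong determined the Schubert varieties in $GL_n/B$ on which a Borel subgroup of a
Levi subgroup has a dense orbit. We give a proof of about one page that assumes only textbook facts
about Bruhat cells. Both directions are read off from one explicit family of flags, and the argument
applies to any reductive group. We also give a short proof that the two definitions of a spherical
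permutation agree.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}

R.~Hodges and A.~Yong \cite[Conjecture~3.2]{HY} proposed a test, in terms of reduced words, for a
Schubert variety in $GL_n/B$ to be spherical under a Levi subgroup. With Y.~Gao \cite{GHY1}, they
recast the test using standard Coxeter elements and proved it by a long analysis of key polynomials.
Shorter geometric proofs, in all Lie types, were later found by the same three authors \cite{GHY2}
and by M.~B.~Can and P.~Saha \cite{CS}. Here we give a simpler proof. The theorems are known; what
this note contributes is the route to them.

\subsection{Main idea}
Write $s_i=(i\ i{+}1)\in{\mathfrak S}_n$. For $w\in{\mathfrak S}_n$, let $\ell(w)$ be its length,
$\Red(w)$ its set of reduced words, and
\[J(w)=\{j\in[n-1]:\ell(s_jw)<\ell(w)\}\]
its set of left descents. A subset $I\subseteq[n-1]$ cuts $[n]$ into intervals, called
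\emph{blocks}: $i$ and $i+1$ share a block exactly when $i\in I$. The letter $s_i$ is
\emph{interior} to a block $A$ if $i,i+1\in A$, and is a \emph{wall} if $i\notin I$. Let $w_0(I)$ be
the permutation that reverses every block.

Throughout, $I\subseteq J(w)$ and $u:=w_0(I)w$. In one-line notation, the values of each block
appear in decreasing order in $w$, and $u$ is the result of sorting them into increasing order. This
removes the inversions inside each block and preserves the number of inversions between any two
blocks. Hence
\begin{equation}\label{eqn:additive}
w=w_0(I)u \quad\text{and}\quad \ell(w)=\ell(w_0(I))+\ell(u).
\end{equation}

\begin{definition}[{\cite[Definition~1.1]{GHY1}}]\label{def:coxeter}
Call $w$ \emph{$I$-spherical} if $u$ is a product of distinct simple transpositions, that is, a
standard Coxeter element of some parabolic subgroup.
\end{definition}

A product of distinct simple transpositions is automatically reduced. The conjecture was first
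stated with a different definition.

\begin{definition}[{\cite[Definition~3.1]{HY}}]\label{def:words}
Call $w$ \emph{$I$-spherical} if some $R\in\Red(w)$ satisfies:
\begin{itemize}
\item[(S.1)] no wall occurs twice in $R$;
\item[(S.2)] for every block $A$, fewer than $\binom{|A|+1}{2}$ letters of $R$ are interior to $A$.
\end{itemize}
\end{definition}

So that the conjecture is covered in its original form too, we reprove:

\begin{theorem}[{\cite[Theorem~1.3]{GHY1}}]\label{thm:equivalent}
A pair $(w,I)$ satisfies Definition~\ref{def:coxeter} if and only if it satisfies
Definition~\ref{def:words}.
\end{theorem}

Our idea is to make Definition~\ref{def:coxeter} visible in coordinates. We write down a family of
flags with one nonzero parameter for each letter of a reduced word of $u$. The orbits through these
flags fill a dense subset of the Schubert variety. The diagonal torus rescales parameters of equal
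letters by equal factors, and parameters of different letters independently. If no letter repeats,
the family therefore lies in one orbit. If a letter repeats, the stabilizers are too large for an
orbit to be dense.

\subsection{Schubert geometry and the main result}
Let $G=GL_n(\C)$, with upper triangular subgroup $B$ and diagonal subgroup $T$. Identify $w$ with
the matrix sending $\vec e_j$ to $\vec e_{w(j)}$. The \emph{Schubert variety} $X_w$ is the Zariski
closure of $BwB/B$ in the flag variety $G/B$. Let $L_I\subseteq G$ be the group of block diagonal
matrices for the blocks of $I$. Because $I\subseteq J(w)$, it acts on $X_w$
\cite[Section~1.2]{HY}. One calls $X_w$ \emph{$L_I$-spherical} if a Borel subgroup of $L_I$ has a
dense orbit in it. Borel subgroups are conjugate, so it is enough to consider $B_I:=B\cap L_I$.

\begin{theorem}[{\cite[Theorem~1.5]{GHY1}}]\label{thm:main}
For $w\in{\mathfrak S}_n$ and $I\subseteq J(w)$, the variety $X_w$ is $L_I$-spherical if and only if
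$w$ is $I$-spherical.
\end{theorem}

By \cite[Theorem~4.13]{HY}, this is equivalent to the multiplicity-freeness statement for key
polynomials proved in \cite{GHY1}. J.~Min \cite{Min} recently extended it to $GL_n/P$ using
Lakshmibai--Seshadri paths.

The proof closest to ours is that of \cite{GHY2}, refined in \cite{GH}. From it we take the idea of
looking at the translate by $w_0(I)$ of the Schubert cell of $u$. That proof factors a unipotent
group into root subgroups to show that the translate is a slice, on which $B_I$-orbits and
stabilizers match $T$-orbits and stabilizers. It then quotes two theorems: P.~Karuppuchamy's
classification of toric Schubert varieties \cite{Kar}, which is the case $I=\emptyset$, and the
Brion--Vinberg theorem that a spherical variety has finitely many Borel orbits. Our point is that a
density statement (Proposition~\ref{prop:dense}) suffices for both directions. We never have to tell
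two orbits apart or determine a stabilizer exactly. So the slice analysis, the inversion sets and
both quoted theorems drop out, and the toric case is proved along with the rest.

The products of elementary matrices that we use come from G.~Lusztig's work on total positivity
\cite{Lus}; see also \cite{MR}. Torus weights in such coordinates are computed, for Richardson
varieties, in \cite{CS2,GH}. A stabilizer count at an explicit point, built from the inversion roots
of $u$, appears in the study of horospherical Schubert varieties in \cite[Section~3]{CKS}. No result
of these papers is assumed below.

\subsection{Organization}
Section~\ref{sec:2} proves Theorem~\ref{thm:equivalent}. The later sections use only
Definition~\ref{def:coxeter} and can be read without it. Section~\ref{sec:3} constructs the family
of flags, and Section~\ref{sec:4} deduces Theorem~\ref{thm:main}. Section~\ref{sec:5} checks that the
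proof works in every Lie type, where it also recovers the complexity formula of \cite{GH}.

\section{Proof of Theorem~\ref{thm:equivalent}}\label{sec:2}

We read a word as a wiring diagram. Start from the list $1,2,\ldots,n$ and apply the letters from
left to right, with $s_i$ swapping the entries in positions $i$ and $i+1$. The last list is the
one-line notation of the product. In a reduced word, every swap moves the smaller value to the right,
and two values are swapped if and only if they end up inverted.

\begin{lemma}\label{lem:delete}
Suppose $R\in\Red(v)$ satisfies {\rm (S.1)}, $j\in J(v)$, and $s_j$ is interior to the block $A$.
Then deleting a suitable letter interior to $A$ turns $R$ into a reduced word of $s_jv$.
\end{lemma}
\begin{proof}
Some letter $s_i$ of $R$ swaps the values $j$ and $j+1$. Deleting it interchanges these values in all
later lists. The result is a word for $s_jv$ of length $\ell(v)-1$, so it is reduced.

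Write $A=\{a+1,\ldots,b\}$. Each of the values $j,j+1$ starts at a position in $A$, and each occupies
both positions $i$ and $i+1$ in the course of the swap. If $i\leq a$, both values are at some time
moved left by $s_a$. If $i\geq b$, both are at some time moved right by $s_b$. Either way a wall
occurs twice, against (S.1). Hence $s_i$ is interior to $A$.
\end{proof}

\noindent\emph{Conclusion of the proof of Theorem~\ref{thm:equivalent}:}
Fix $R_0\in\Red(w_0(I))$. It contains no wall, and $\binom{|A|}{2}$ letters interior to each block
$A$. Suppose $Q\in\Red(u)$ has distinct letters. Then $R_0Q\in\Red(w)$ by \eqref{eqn:additive}. This
word satisfies (S.1), and it satisfies (S.2) because $\binom{|A|}{2}+|A|-1<\binom{|A|+1}{2}$.

For the converse, let $R\in\Red(w)$ satisfy (S.1) and (S.2). By \eqref{eqn:additive}, we can apply
Lemma~\ref{lem:delete} to the letters of $R_0$ in turn, from left to right. We obtain
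$Q\in\Red(u)$ that satisfies (S.1) and has fewer than
\[\binom{|A|+1}{2}-\binom{|A|}{2}=|A|\]
letters interior to each block $A=\{a+1,\ldots,b\}$. We must show that none of these repeats.

By (S.1), at most one value $p\leq a$ and at most one value $q>b$ ever reach a position in $A$ under
$Q$. The values of $A$ increase in $u$, so $Q$ never swaps two of them. Thus every letter of $Q$
interior to $A$ moves $p$ or $q$. The value $p$, if it exists, enters $A$ just once, at position
$a+1$. It is smaller than every value it meets there, so it only moves right. Hence the interior
letters moving $p$ form an initial segment of $s_{a+1},\ldots,s_{b-1}$, with each used once.
Symmetrically, those moving $q$ form a final segment, with each used once.

If an interior letter occurs twice, then one occurrence moves $p$ and the other moves $q$. The two
segments then overlap, so all $|A|-1$ interior letters occur, and one of them occurs twice. This
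makes at least $|A|$ letters, a contradiction.\qed

\section{Bruhat cells and the flags $F(z)$}\label{sec:3}

We use three textbook facts; see, \emph{e.g.}, \cite[Sections~2.3, 5.3 and~8.3]{Spr}.
\begin{itemize}
\item[(F.1)] If $\ell(vv')=\ell(v)+\ell(v')$, then $BvB\cdot Bv'B=Bvv'B$.
\item[(F.2)] $BvB/B$ is an affine space of dimension $\ell(v)$.
\item[(F.3)] An orbit $Hx$ of an algebraic group $H$ is open in its closure, and has dimension
$\dim H-\dim\mathrm{Stab}_H(x)$.
\end{itemize}

Call a subset $Y\subseteq G$ \emph{$v$-dense} if $YB$ is a dense subset of $BvB$. Since $G\to G/B$ is
open, it is the same to ask that $YB/B$ be a dense subset of $BvB/B$.

\begin{lemma}\label{lem:product}
If $Y$ is $v$-dense, $Y'$ is $v'$-dense and $\ell(vv')=\ell(v)+\ell(v')$, then $YY'$ is $vv'$-dense.
\end{lemma}
\begin{proof}
Left and right translations are homeomorphisms of $G$. So $Y(Y'B)$ is dense in $Y(Bv'B)=(YB)v'B$,
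which in turn is dense in $(BvB)v'B$. The last set is $Bvv'B$ by (F.1).
\end{proof}

Let $y_i(c)$ be the identity matrix with an extra entry $c$ in position $(i+1,i)$. Fix a reduced word
$u=s_{i_1}\cdots s_{i_m}$, and for $z\in(\C^*)^m$ define
\[F(z):=w_0(I)\,y_{i_1}(z_1)\cdots y_{i_m}(z_m)B\ \in\ G/B.\]

\begin{proposition}\label{prop:dense}
The union $Z$ of the $B_I$-orbits of the flags $F(z)$ is a dense subset of $X_w$.
\end{proposition}
\begin{proof}
Let $N\subseteq B$ consist of the matrices whose diagonal blocks are identity matrices. Then
$B=B_IN$, and $w_0(I)\in L_I$ normalizes $N$. Hence $Bw_0(I)B=B_Iw_0(I)B$, so $B_Iw_0(I)$ is
$w_0(I)$-dense.

For $c\neq0$ we have $y_i(c)\in Bs_iB$, since
\[\begin{pmatrix}1&0\\ c&1\end{pmatrix}=
\begin{pmatrix}1&1/c\\ 0&1\end{pmatrix}
\begin{pmatrix}0&1\\ 1&0\end{pmatrix}
\begin{pmatrix}c&1\\ 0&-1/c\end{pmatrix}.\]
The cosets $y_i(c)B$ are distinct, so they are infinitely many points of the line $Bs_iB/B$. Thus
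$y_i(\C^*)$ is $s_i$-dense.

By \eqref{eqn:additive} and Lemma~\ref{lem:product}, the product
$B_Iw_0(I)\,y_{i_1}(\C^*)\cdots y_{i_m}(\C^*)$ is $w$-dense. Its image in $G/B$ is $Z$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:4}

For $t=\mathrm{diag}(t_1,\ldots,t_n)\in T$, put $\chi_i(t)=t_{i+1}/t_i$ and
$\bar t=w_0(I)\,t\,w_0(I)^{-1}\in T\subseteq B_I$. From $t\,y_i(c)=y_i(\chi_i(t)c)\,t$ and $tB=B$ we
get
\begin{equation}\label{eqn:scale}
\bar t\cdot F(z_1,\ldots,z_m)=F\bigl(\chi_{i_1}(t)z_1,\ldots,\chi_{i_m}(t)z_m\bigr).
\end{equation}
Let $K=\{i_1,\ldots,i_m\}$. The homomorphism
\[\chi=(\chi_i)_{i\in K}:T\to(\C^*)^K\]
is onto, so its kernel has dimension $n-|K|$.

\medskip
\noindent($\Leftarrow$) Suppose $w$ is $I$-spherical, and choose the reduced word of $u$ to have
distinct letters. By \eqref{eqn:scale} and the surjectivity of $\chi$, every $F(z)$ lies in the
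$T$-orbit of $F(1,\ldots,1)$. So $Z$ is a single $B_I$-orbit, and it is dense by
Proposition~\ref{prop:dense}.

\medskip
\noindent($\Rightarrow$) Suppose $B_I$ has a dense orbit in $X_w$. This orbit is open by (F.3), so it
meets $Z$ and hence contains some $F(z)$. By \eqref{eqn:scale}, $\bar t$ fixes $F(z)$ for every
$t\in\ker\chi$. Since $\dim B_I=n+\ell(w_0(I))$, facts (F.2) and (F.3) give
\begin{equation}\label{eqn:count}
\ell(w_0(I))+m=\dim X_w\leq\dim B_I-\dim\ker\chi=\ell(w_0(I))+|K|.
\end{equation}
Thus $m\leq|K|$. In other words $i_1,\ldots,i_m$ are distinct, and $w$ is $I$-spherical.\qed

\begin{example}
Let $n=3$ and $w=s_1s_2s_1$, so that $X_w=G/B$. For $I=\{1\}$ we have $u=s_2s_1$. The dense
$B_I$-orbit is that of
\[F(1,1)=s_1y_2(1)y_1(1)B=\begin{pmatrix}1&1&0\\1&0&0\\1&1&1\end{pmatrix}B.\]
For $I=\emptyset$ we have $u=s_1s_2s_1$ and $B_I=T$. The torus rescales $z_1$ and $z_3$ by the same
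factor. So the orbit of $F(z_1,z_2,z_3)$ has dimension at most $2$, and no orbit is dense.
\end{example}

\section{Other Lie types and complexity}\label{sec:5}

Now let $G$ be a connected reductive group over an algebraically closed field $k$, with maximal torus
and Borel subgroup $T\subseteq B$ and simple roots $\alpha_i$. Let $w$ be in the Weyl group, let
$I\subseteq J(w)$, and let $L_I\supseteq T$ be the standard Levi subgroup. Define $B_I$, $u$ and $K$
as before, where $w_0(I)$ is the longest element of $\langle s_i:i\in I\rangle$ (or a representative
of it in $L_I$). The first sentence below is due to \cite{GH}, over $\C$, and the second to
\cite{GHY2,CS}.

\begin{theorem}\label{thm:general}
The least codimension of a $B_I$-orbit in $X_w$ is $\ell(u)-|K|$. In particular, $B_I$ has a dense
orbit if and only if $u$ is a product of distinct simple reflections.
\end{theorem}
\begin{proof}
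Facts (F.1)--(F.3) hold for $G$, and \eqref{eqn:additive} holds in any finite Coxeter group
\cite[Sections~2.3--2.4]{BB}. Let $y_i:k\to G$ parametrize the root subgroup of $-\alpha_i$, let
$\chi_i(t)=\alpha_i(t)^{-1}$, and let $N$ be the unipotent radical of the standard parabolic subgroup
of $I$. For $c\neq0$, the element $y_i(c)$ lies in the minimal parabolic subgroup $B\cup Bs_iB$ but
not in $B$; this replaces the $2\times2$ identity. The map $\chi$ is onto because the simple roots
are linearly independent. With $\dim T$ in place of $n$, Sections~\ref{sec:3} and~\ref{sec:4} now
apply word for word, which proves the second sentence.

For the first, let $\delta$ be the largest dimension of a $B_I$-orbit in $X_w$. The orbits of
dimension $\delta$ form an open set, which must meet $Z$. The count in \eqref{eqn:count} then gives
$\delta\leq\ell(w_0(I))+|K|$. On the other hand, \eqref{eqn:scale} lets us set $z_j=1$ at the first
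occurrence of each letter without changing $Z$. So $(b,z)\mapsto bF(z)$ defines a dominant map
$B_I\times(k^*)^{m-|K|}\to X_w$. Its fiber through $(b,z)$ contains
$b\,\mathrm{Stab}_{B_I}(F(z))\times\{z\}$, which has dimension at least $\dim B_I-\delta$. Hence
$\ell(w)\leq\delta+m-|K|$. The two bounds together say that $\ell(w)-\delta=m-|K|$.
\end{proof}

\end{document}
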